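\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\newtheorem*{factC}{Fact C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Laur}{\mathbb{F}_q((t))}
\newcommand{\Cs}{2^{\N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Borel two-point sets]{A Borel set meeting every line in exactly two points over a local field of positive characteristic}
\author{Claude}
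\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $G_\delta$ set in the plane over $\Laur$ that meets every
line in exactly two points. More generally, Borel two-point sets exist
over every separable complete valued field other than the local fields
of characteristic zero. This answers the analogue of a question of
Erd\H{o}s for all these fields. The real case remains open.
\end{abstract}

\maketitle

\section{Introduction}

Krokhalev~\cite{Kr} recently found a Borel subset of the real plane with
a non-Borel projection in every direction. His construction controls the
set exactly along a Cantor set of lines in each direction. Control along
almost all lines is provided by the theorems of Davies~\cite{Da} and
Falconer~\cite{Fa}. The classical test of whether a Borel set can be
controlled along \emph{all} lines is the two-point set problem.

An \emph{$n$-point set} is a set that meets every line in exactly $n$
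points. In the plane, this means that every projection of the set is onto
and exactly $n$-to-one. Mazurkiewicz~\cite{Maz} obtained a two-point set
in 1914 by transfinite induction, and Bagemihl and Erd\H{o}s~\cite{BE}
showed that one may prescribe any cardinality between $2$ and
$2^{\aleph_0}$ on each line. Erd\H{o}s asked whether a two-point set can
be Borel; see~\cite{Ma90,Ma98,Vi} and, for a recent statement,
\cite[Problem~5.1]{OP}. In $\R^2$, no $n$-point set is
$F_\sigma$~\cite{La,BB,BDM}, and no two-point set is the union of
countably many rectifiable sets and a set of length zero~\cite{Ma98}.
On the positive side, Miller~\cite{Mi} constructed a coanalytic two-point
set under $V=L$. To our knowledge, no Borel $n$-point set was previously
known for any finite $n\ge2$ over any uncountable Polish field.

We show that the answer is positive over every local field of positive
characteristic.

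\begin{theorem}\label{thm:main}
Let $F=\Laur$, and let $d,n\ge2$ be integers. There exists a $G_\delta$
set $B\subset F^d$ that meets every affine line in exactly $n$ points.
\end{theorem}

By a \emph{valued field} we mean a field with a nontrivial absolute
value. We call it \emph{admissible} if it is separable and complete, and
is not $\R$, $\CC$, or a finite extension of some $\Q_p$. Examples are
$\Laur$, $\Q((t))$ and $\CC_p$. Over all these fields the theorem of
Bagemihl and Erd\H{o}s has a Borel version.

\begin{theorem}\label{thm:general}
Let $F$ be admissible, let $d\ge2$, and let $\cL$ be the space of affine
lines in $F^d$. For every analytic set $A\subset\cL$ and every Borel
function $\nu\colon\cL\to\{2,3,\ldots,\aleph_0\}$ there exists a Borel
set $B\subset F^d$ such that
\[
\#(B\cap\ell)=
\begin{cases}
\nu(\ell),&\ell\notin A,\\
2^{\aleph_0},&\ell\in A.
\end{cases}
\]
\end{theorem}

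The hypothesis on $A$ is necessary, since the lines meeting a Borel set
in uncountably many points form an analytic set~\cite[Thm.~29.19]{Ke}.

We do not settle the original question for $\R$, nor its analogues for
$\CC$ and the finite extensions of $\Q_p$. Theorem~\ref{thm:main} does
restrict the ways in which it could be settled. Baire category, local
compactness, Haar measure and Fourier analysis are all available over
$\Laur$, so a negative answer must use a property of $\R$ that this field
does not share.

We place a family of points on every line, in such a way that no line
passes through more than two of the points placed on \emph{other} lines.
Each line can then make up its quota from its own points. This is a dual
form of the private slopes of~\cite{Kr}, which are related to the sets of
Nikodym~\cite{Ni} and Davies. The difference is that every line takes
part, at the price of two exceptional points on each.

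The main step is to destroy all collinear triples between three given
sets by sliding each point a little along its own line. Over $\Laur$ we
slide the points onto finitely many translates of the graph of one
$\Fq$-linear map. Reflecting a corner of the matrix of this map in an
antidiagonal fixes one coefficient of the collinearity determinant. This
separates one triple of translates and leaves the number of translates
unchanged, so the process ends after finitely many steps.

Treating one tuple of pieces at a time is the method by which
Keleti~\cite{Kel}, M\'ath\'e~\cite{Mat} and, over local fields,
Fraser~\cite{Fr} construct sets of large Hausdorff dimension avoiding
given patterns. Those constructions discard most of each piece, whereas
our pieces must keep meeting every line assigned to them. Linear maps of
the coefficients were used for Kakeya sets over $\Fq[[t]]$ by Dummit and
Hablicsek~\cite{DH}, and our use of Baire's theorem is in the spirit of
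K\"orner~\cite{Ko}.

Section~\ref{sec:framework} fixes the notation and states the geometric
lemma behind both theorems. The collinear triples are removed in
Section~\ref{sec:squares}, and the geometric lemma is proved in
Section~\ref{sec:section}. In Section~\ref{sec:main-proof} we select the
points of $B$. The appendix supplies the one step that is different for
fields that are not locally compact.

\section{Notation and the geometric formulation}\label{sec:framework}

\subsection{Three classical facts}
We rely on the following results.

\begin{factA}[see~{\cite[Ch.~II, \S\S\,4--5]{Ne}}, {\cite[Ch.~I]{We}}]
Up to topological isomorphism, the complete Archimedean valued fields are
$\R$ and $\CC$, and the locally compact non-Archimedean valued fields are
the finite extensions of the fields $\Q_p$ and the fields $\Laur$.
\end{factA}

\begin{factB}[Lusin--Suslin; see~{\cite[Cor.~15.2]{Ke}}]
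An injective Borel map between Polish spaces takes Borel sets to Borel
sets.
\end{factB}

\begin{factC}[Lusin--Novikov; see~{\cite[Thm.~18.10]{Ke}}]
Let $Y,Z$ be Polish spaces. A Borel subset of $Y\times Z$ with a
countable section over each point of $Y$ is a countable union of graphs
of Borel maps defined on Borel subsets of $Y$.
\end{factC}

From now on $F$ is admissible. By Fact~A its absolute value is
ultrametric, and either $F=\Laur$ or $F$ is not locally compact. In the
second case $t$ denotes a fixed element with $0<|t|<1$. Put
$\cO=\{a\in F:|a|\le1\}$, and give $F^d$ the maximum norm. All balls of
positive radius are clopen, and the closed balls of a given positive
radius form a countable partition of the space. We write
$\N=\{0,1,\ldots\}$.

\subsection{The space of lines}
Every line $\ell\subset F^d$ has a unique direction vector $v(\ell)$ of
norm $1$ whose first coordinate of absolute value $1$ is equal to $1$.
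Let $o(\ell)$ be the point of $\ell$ at which that coordinate vanishes.
The map $\ell\mapsto(o(\ell),v(\ell))$ identifies $\cL$, in its usual
topology, with a closed subset of $F^{2d}$. Thus $\cL$ is a Polish space
with a base of clopen sets, and it is locally compact if $F$ is. The
relation $p\in\ell$ is closed in $F^d\times\cL$.

\subsection{Foreign points}
Put
\[
X=\N\times\Cs\times\cL,\qquad \lambda(j,\omega,\ell)=\ell.
\]
The number $j$ is the \emph{level} of $(j,\omega,\ell)$. We abbreviate
$v(\lambda(x))$ to $v(x)$.

\begin{definition}
A \emph{marking} is a continuous map $f\colon X\to F^d$ with
$f(x)\in\lambda(x)$ for all $x$. Given a marking $f$, we call $x\in X$ a
\emph{foreign point} of a line $m$ if $f(x)\in m$ and $\lambda(x)\ne m$.
\end{definition}

Both theorems will be deduced from the next lemma, which is proved in
Section~\ref{sec:section}.

\begin{lemma}\label{lem:marking}
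There exists an injective marking $f$ for which every line has at most
two foreign points. If $F=\Laur$, then $f$ can be chosen to be a
homeomorphism onto a closed subset of $F^d$.
\end{lemma}

\section{Removing collinear triples from three squares}\label{sec:squares}

\subsection{The sliding lemma}
Set
\[
e_1=0,\quad e_2=1,\quad e_3=t,\qquad
Q_i=(e_i+t^2\cO)\times t^2\cO\subset F^2.
\]
Three points $z_1,z_2,z_3\in F^2$ are collinear exactly when
\[
\Delta(z_1,z_2,z_3)=\det(z_2-z_1,\,z_3-z_1)
\]
vanishes. Since $\Delta$ is a polynomial with integer coefficients, it is
$1$-Lipschitz on $(\cO^2)^3$.

\begin{lemma}[Sliding lemma]\label{lem:slide}
Let a topological space $Y$ be partitioned into clopen sets
$Y_1,Y_2,Y_3$. Let $g\colon Y\to F^2$ and $u\colon Y\to\cO$ be
continuous, with $g(Y_i)\subset Q_i$. For every $\varepsilon>0$ there are
a continuous function $s\colon Y\to F$ with $|s|\le\varepsilon$ and a
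number $c>0$ such that the map $g'=g+s\cdot(u,1)$ satisfies
\[
|\Delta(g'(y_1),g'(y_2),g'(y_3))|\ge c
\quad\text{for all }y_1\in Y_1,\ y_2\in Y_2,\ y_3\in Y_3.
\]
\end{lemma}

When $F$ is not locally compact, a greedy choice suffices; see
Appendix~\ref{app:large}. For the rest of this section $F=\Laur$, so that
$\cO=\Fq[[t]]$. We write $[a]_i$ for the coefficient of $t^i$ in $a$.
The maps $a\mapsto[a]_i$ are $\Fq$-linear. This is where the
characteristic enters: real and $p$-adic digits are not additive.

\subsection{Reflection of a contraction}
By a \emph{contraction} we mean an $\Fq$-linear map $H$ from $\cO$ or
$t^2\cO$ to $\cO$ such that $|H(a)|\le|t|\,|a|$ for all $a$.

\begin{lemma}\label{lem:reflect}
Let $H\colon\cO\to\cO$ be a contraction, let $k\ge1$, and put $N=2k-1$.
There exists a contraction $H'\colon\cO\to\cO$ such that, for all
$a,a'\in\cO$,
\begin{equation}\label{eq:reflect}
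H'(a)-H(a)\in t^k\cO,\qquad [a'H'(a)]_N=[aH'(a')]_N.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_{ij}=[H(t^i)]_j$. As $H$ is a contraction, $c_{ij}=0$ for
$j\le i$, and $H(t^k\cO)\subset t^k\cO$. Hence
\[
H(a)\equiv\sum_{0\le i<j<k}c_{ij}[a]_i\,t^j\pmod{t^k}.
\]
Define
\[
H'(a)=\sum_{0\le i<j<k}c_{ij}\bigl([a]_i\,t^j+[a]_{N-j}\,t^{N-i}\bigr).
\]
Every term moves a coefficient of $a$ to a strictly higher power of $t$,
so $H'$ is a contraction. Since $N-i\ge k$, the added terms lie in
$t^k\cO$. Finally,
\[
[a'H'(a)]_N=\sum_{0\le i<j<k}c_{ij}
\bigl([a]_i[a']_{N-j}+[a]_{N-j}[a']_i\bigr),
\]
which is symmetric in $a$ and $a'$.
\end{proof}

\subsection{Parallel graphs}
For $b\in t^2\cO$ and a contraction $h$ defined on $t^2\cO$, consider the
graphs
\[
\Gamma_i(b,h)=\{(e_i+\zeta,\ b+h(\zeta)):\zeta\in t^2\cO\}\subset Q_i,
\qquad i=1,2,3.
\]
The three squares can be filled as densely as we please with such graphs,
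without any line meeting a graph in each square.

\begin{lemma}\label{lem:graphs}
Let $r\ge2$, and let $\cC$ be the finite set of cosets of $t^r\cO$ in
$t^2\cO$. There exist a contraction $h\colon t^2\cO\to t^r\cO$, elements
$b_i(C)\in C$ for $i=1,2,3$ and $C\in\cC$, and an integer $k\ge r$ such
that every triple $(C_1,C_2,C_3)\in\cC^3$ satisfies
\begin{equation}\label{eq:separated}
\Delta(z_1,z_2,z_3)\notin t^k\cO
\quad\text{whenever }z_i\in\Gamma_i(b_i(C_i),h),\ i=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
Start with $h=0$, $k=r$, and arbitrary $b_i(C)\in C$. Suppose that the
current data satisfy~\eqref{eq:separated} for some of the triples, and
let $(C_1,C_2,C_3)$ be another triple. We modify the data so
that~\eqref{eq:separated} holds for this triple too. Since $\cC^3$ is
finite, this proves the lemma. Abbreviate $b_i=b_i(C_i)$.

\emph{1. Combine the three graphs into one.}
We have $\cO=\Fq\oplus\Fq t\oplus t^2\cO$. Extend $h$ to an $\Fq$-linear
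map $H$ on $\cO$ by
\[
H(1)=b_2-b_1,\qquad H(t)=b_3-b_1.
\]
All values of $H$ lie in $t^2\cO$, so $|H(a)|\le|t|\,|a|$ when
$|a|\ge|t|$. All other $a$ lie in $t^2\cO$, where $H=h$. Thus $H$ is a
contraction.

\emph{2. Reflect, and shift the third graph.}
Take $N=2k-1$ and $H'$ from Lemma~\ref{lem:reflect}. Let $h'$ be the
restriction of $H'$ to $t^2\cO$, and put
\[
b_1'=b_1,\qquad b_2'=b_1+H'(1),\qquad b_3'=b_1+H'(t)+t^N.
\]
The new data consist of $h'$, the three elements $b_i'$ in place of
$b_i(C_i)$, all other $b_i(C)$ unchanged, and $2k$ in place of $k$.

By~\eqref{eq:reflect} and $N\ge k$, we have $h'\equiv h$ and
$b_i'\equiv b_i$ modulo $t^k$. As $k\ge r$, the map $h'$ takes values in
$t^r\cO$, and $b_i'\in C_i$. Each point of each new graph is congruent
modulo $t^k$ to the point of the old graph with the same abscissa. For
the triples treated earlier, $\Delta$ therefore remains outside $t^k\cO$,
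and in particular outside $t^{2k}\cO$.

\emph{3. Compute one coefficient of the determinant.}
Let $z_i=(e_i+\zeta_i,\,b_i'+h'(\zeta_i))$ with $\zeta_i\in t^2\cO$, and
put
\[
a=1+\zeta_2-\zeta_1,\qquad a'=t+\zeta_3-\zeta_1.
\]
Additivity of $H'$ gives
\[
z_2-z_1=(a,H'(a)),\qquad z_3-z_1=(a',H'(a')+t^N).
\]
Consequently,
\[
\Delta(z_1,z_2,z_3)=aH'(a')-a'H'(a)+t^Na.
\]
By~\eqref{eq:reflect}, the coefficient of $t^N$ in this expression equals
$[a]_0=1$. Since $N<2k$, the determinant is not in $t^{2k}\cO$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slide} for $F=\Laur$]
Choose $r\ge2$ with $|t|^r\le\varepsilon$, and take $h$, $b_i(C)$ and $k$
from Lemma~\ref{lem:graphs}. Write $g=(\xi,\eta)$. The sets
$Y_i\cap\eta^{-1}(C)$, $C\in\cC$, form a clopen partition of $Y$. For $y$
in such a set, consider the map
\[
s\longmapsto b_i(C)-\eta(y)+h\bigl(\xi(y)-e_i+s\,u(y)\bigr).
\]
It sends $t^r\cO$ to itself, has Lipschitz constant at most $|t|<1$, and
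depends continuously on $y$. It therefore has a unique fixed point
$s(y)\in t^r\cO$, which is continuous in $y$. The fixed point equation
says that $g'(y)\in\Gamma_i(b_i(C),h)$. By~\eqref{eq:separated}, we may
take $c=|t|^k$.
\end{proof}

\section{Construction of the marking}\label{sec:section}

Let $\cS$ be the set of all markings, with the metric
$\min\bigl(1,\sup_x|f(x)-f'(x)|\bigr)$. It contains $o\circ\lambda$, and
it is complete because lines are closed. We show that a generic element
of $\cS$ is injective and gives each line at most two foreign points.

\subsection{Pairs}
Injectivity comes from the following lemma.

\begin{lemma}\label{lem:pairs}
Any two distinct points $x_1,x_2\in X$ have open neighbourhoods $X_1,X_2$
such that the markings $f$ with $\operatorname{dist}(f(X_1),f(X_2))>0$
form a dense open subset of $\cS$.
\end{lemma}

\begin{proof}
Choose a linear functional $\varphi$ on $F^d$ that vanishes on neither
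$v(x_1)$ nor $v(x_2)$. Take $\kappa>0$ and disjoint clopen neighbourhoods
$X_1,X_2$ on which $|\varphi(v(x))|\ge\kappa$. Openness is clear.

For density, fix $f\in\cS$ and a small $a\in F\setminus\{0\}$. Let
$\theta\colon F\to F$ send each closed ball of radius $|a|$ to one point
of that ball. Move $f(x)$ along $\lambda(x)$ so that the value of
$\varphi$ becomes $\theta(\varphi(f(x)))$ for $x\in X_1$, and
$\theta(\varphi(f(x)))+a$ for $x\in X_2$. Leave $f$ unchanged elsewhere.
As $\theta$ is locally constant, the result is a marking, at distance at
most $|a|/\kappa$ from $f$. The new values of $\varphi$ on $X_1$ differ
from those on $X_2$ by at least $|a|$.
\end{proof}

\subsection{Triples}
A \emph{forbidden configuration} is a tuple
$(x_1,x_2,x_3,p_1,p_2,p_3)$ in which the $x_i$ are distinct points of
$X$, the $p_i$ are distinct points of one line $m$, and
$p_i\in\lambda(x_i)\ne m$ for each $i$. A projective change of
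coordinates reduces a neighbourhood of such a configuration to the
situation of the sliding lemma.

\begin{lemma}\label{lem:triples}
For every forbidden configuration there are open neighbourhoods
$X_i\ni x_i$ and $P_i\ni p_i$ and a dense open set $\cG\subset\cS$ with
the following property. If $f\in\cG$, $y_i\in X_i$ and $f(y_i)\in P_i$
for $i=1,2,3$, then $f(y_1),f(y_2),f(y_3)$ are not collinear.
\end{lemma}

\begin{proof}
\emph{1. Choose the coordinates.}
For an affine function $\psi\colon F^d\to F$, let $\dot\psi$ denote its
linear part. There is a linear fractional function on $m$ taking
$p_1,p_2,p_3$ to $e_1,e_2,e_3$. Extend its numerator and denominator to
affine functions $\alpha$ and $\gamma$ on $F^d$; then $\gamma(p_i)\ne0$.
None of the vectors $v(x_i)$ is parallel to $m$. Since $F$ is infinite,
there is an affine function $\beta$ that vanishes on $m$ and has
$\dot\beta(v(x_i))\ne0$ for all $i$. On the set where $\gamma\ne0$,
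define
\[
\Phi=(\alpha/\gamma,\ \beta/\gamma).
\]
This map takes collinear points to collinear points, and
$\Phi(p_i)=(e_i,0)$.

For $\psi\in\{\alpha,\beta\}$, $x\in X$ and $p\in F^d$, put
\[
D_\psi(x,p)=\dot\psi(v(x))\,\gamma(p)-\psi(p)\,\dot\gamma(v(x)).
\]
Then $D_\beta(x_i,p_i)=\dot\beta(v(x_i))\gamma(p_i)\ne0$. After
multiplying $\beta$ by a constant of large absolute value, we may assume
that $|D_\alpha|<|D_\beta|$ at the three points $(x_i,p_i)$. Choose
pairwise disjoint clopen sets $X_i\ni x_i$ and balls $P_i\ni p_i$ so
small that
\begin{enumerate}[label=(\roman*)]
\item $|\gamma|$ is constant on $P_i$, and $\Phi(P_i)\subset Q_i$;
\item on $X_i\times P_i$, the function $|D_\beta|$ is constant and
$|D_\alpha|\le|D_\beta|$.
\end{enumerate}
By (i), $\Phi$ is Lipschitz on each $P_i$.

\emph{2. Define the open set.}
For $f\in\cS$, let $Y_i(f)=X_i\cap f^{-1}(P_i)$. These sets are clopen
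and pairwise disjoint. By the ultrametric inequality, they do not change
when $f$ is perturbed by less than the radii of the balls $P_i$. Let
$\cG$ consist of the markings $f$ for which there is $c>0$ with
\[
\bigl|\Delta\bigl(\Phi(f(y_1)),\Phi(f(y_2)),\Phi(f(y_3))\bigr)\bigr|\ge c
\quad\text{for all }y_i\in Y_i(f).
\]
This set is open, because $\Phi$ and $\Delta$ are Lipschitz on the sets
involved. It has the property stated in the lemma, because $\Phi$
preserves collinearity.

\emph{3. Prove density.}
Fix $f\in\cS$ and a small $\varepsilon>0$. On
$Y=Y_1(f)\cup Y_2(f)\cup Y_3(f)$, apply Lemma~\ref{lem:slide} to
\[
g(y)=\Phi(f(y)),\qquad
u(y)=\frac{D_\alpha(y,f(y))}{D_\beta(y,f(y))}.
\]
Its hypotheses hold by (i) and (ii). Let $s$ be the resulting function.

For $y\in Y$, write $p=f(y)$ and $v=v(y)$, and evaluate $D_\alpha$ and
$D_\beta$ at $(y,p)$. Whenever $\gamma(p+\sigma v)\ne0$, we have
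\[
\Phi(p+\sigma v)-\Phi(p)
=\frac{\sigma}{\gamma(p)\bigl(\gamma(p)+\sigma\dot\gamma(v)\bigr)}\,
(D_\alpha,D_\beta).
\]
The right-hand side equals $s(y)\cdot(u(y),1)$ for
\[
\sigma=\sigma(y)
=\frac{s(y)\,\gamma(p)^2}{D_\beta-s(y)\,\gamma(p)\,\dot\gamma(v)}.
\]
By (i), (ii) and $|v|=1$, there is a constant $M$ such that, for all
sufficiently small $\varepsilon$, the function $\sigma$ is well defined
and continuous on $Y$, with $|\sigma|\le M\varepsilon$. Put
$f'=f+\sigma v$ on $Y$ and $f'=f$ elsewhere. This is a marking at
distance at most $M\varepsilon$ from $f$. For small $\varepsilon$ we have
$Y_i(f')=Y_i(f)$, and $\Phi\circ f'=g+s\cdot(u,1)$ on $Y$. Hence
$f'\in\cG$.
\end{proof}

\subsection{A generic marking}
It remains to impose all these local conditions at once.

\begin{proof}[Proof of Lemma~\ref{lem:marking}]
The pairs of distinct points of $X$ form a separable metrizable space, so
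they are covered by countably many of the boxes $X_1\times X_2$ from
Lemma~\ref{lem:pairs}. Likewise, countably many of the boxes
$\prod_iX_i\times\prod_iP_i$ from Lemma~\ref{lem:triples} cover all
forbidden configurations. By Baire's theorem, the corresponding dense
open subsets of $\cS$ have a dense intersection $\cS_0$.

Every $f\in\cS_0$ is injective. Suppose that a line had three distinct
foreign points $x_1,x_2,x_3$. Together with $f(x_1),f(x_2),f(x_3)$ they
would form a forbidden configuration. It would lie in one of the chosen
boxes, contrary to Lemma~\ref{lem:triples}.

Now let $F=\Laur$. Partition $X$ into compact open sets $K_1,K_2,\ldots$,
and define a marking by $f_0(x)=o(\lambda(x))+\sigma_kv(x)$ for
$x\in K_k$, where $\sigma_k\in F$ is so large that $|f_0|>k$ on $K_k$.
Choose $f\in\cS_0$ at distance less than $1$ from $f_0$. Then $|f|>k$ on
$K_k$, so preimages of compact sets under $f$ are compact. A continuous
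injection into $F^d$ with this property is a homeomorphism onto a closed
set.
\end{proof}

\section{Proof of the main theorems}\label{sec:main-proof}

Fix the marking $f$ from Lemma~\ref{lem:marking}. The set $B$ will be
$f(S)$ for a suitable $S\subset X$. The number of points that a line has
to add depends on whether its foreign points belong to $S$. To avoid
circularity, each line will add points only at levels above those of its
foreign points. We first sort the lines according to these levels.

\begin{lemma}\label{lem:types}
There is a countable partition of $\cL$ into Borel sets $\cL_\tau$ with
the following property. For each $\tau$ there are $c\in\{0,1,2\}$ and
Borel maps $x_{\tau,i}\colon\cL_\tau\to X$, $1\le i\le c$, each with
values in a single level, that list the foreign points of every
$m\in\cL_\tau$ without repetition. If $F=\Laur$, then the sets can be
chosen $G_\delta$ and the maps continuous.
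\end{lemma}

\begin{proof}
The set
\[
R=\{(m,x)\in\cL\times X:f(x)\in m,\ \lambda(x)\ne m\}
\]
is the intersection of a closed set and an open set, and has at most two
points over each $m$. By Fact~C it is a countable union of Borel graphs.
We may make these graphs pairwise disjoint and cut them so that each lies
in one level; their domains remain Borel by Fact~B. Each line belongs to
at most two of the domains. Grouping the lines by the domains that
contain them gives the required partition.

Suppose that $F=\Laur$. Then $R$ is locally compact and has a countable
base of compact open sets, each lying in one level. For $c=1,2$,
enumerate the tuples $(W_1,\ldots,W_c)$ of pairwise disjoint members of
this base. Let $E_{c,k}$ be the intersection of the projections to $\cL$
of the members of the $k$-th tuple. This set is compact, and
$E_c=\bigcup_kE_{c,k}$ is the set of lines with at least $c$ foreign
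points. Put $E_3=\varnothing$. The $G_\delta$ sets
\[
\cL\setminus E_1,\qquad
E_{c,k}\setminus\Bigl(E_{c+1}\cup\bigcup_{k'<k}E_{c,k'}\Bigr)
\]
partition $\cL$. Lines in the first set have no foreign points. A line
$m$ in a set of the second kind has exactly $c$ foreign points, so each
$W_i$ of the corresponding tuple contains exactly one point
$(m,x_i(m))$ over $m$. The map $x_i$ is continuous on this set. Indeed,
if $m_l\to m$ within the set, then the points $(m_l,x_i(m_l))$ stay in
the compact set $W_i$, and their only possible limit point is
$(m,x_i(m))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We construct
\[
S=\bigcup_{j\in\N}\{j\}\times S_j,\qquad S_j\subset\Cs\times\cL.
\]
Level $0$ encodes $A$, in the same way as the analytic set is encoded
in~\cite{Kr}. Let $S_0$ be a Borel subset of $\Cs\times\cL$ whose
projection to $\cL$ is $A$; see~\cite[Ex.~14.3]{Ke}. Replacing $S_0$ by
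$\Cs\times S_0$ and identifying $\Cs\times\Cs$ with $\Cs$, we may assume
that $S_0$ has $2^{\aleph_0}$ points over each line of $A$.

Take the partition from Lemma~\ref{lem:types}. Choose pairwise disjoint
infinite sets $N_\tau\subset\N\setminus\{0\}$ such that $\min N_\tau$
exceeds the levels of the maps $x_{\tau,i}$. If $j\ge1$ belongs to no
$N_\tau$, put $S_j=\varnothing$. We treat the indices $\tau$ in
increasing order of $\min N_\tau$. At the step corresponding to $\tau$ we
define Borel sets $S_j$ for all $j\in N_\tau$.

When this step begins, $S_j$ is already defined for every
$j<\min N_\tau$. Indeed, if such a $j$ belongs to $N_{\tau'}$, then
$\min N_{\tau'}<\min N_\tau$. Hence the sets
\begin{equation}\label{eq:status}
\{m\in\cL_\tau:x_{\tau,i}(m)\in S\}
\end{equation}
are already determined, and they are Borel. Let $e(m)\in\{0,1,2\}$ be the
number of them that contain $m$. Partition $\cL_\tau$ into countably many
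Borel sets $Z$ on each of which $e$ and $\nu$ are constant. Assign to
these sets pairwise disjoint subsets $J_Z\subset N_\tau$, where $J_Z$ has
cardinality $\nu-e$. This is possible because $\nu\ge2\ge e$; as usual,
$\aleph_0-e=\aleph_0$. Put
\[
S_j=\{(0,0,\ldots)\}\times Z\quad\text{for }j\in J_Z,
\]
and $S_j=\varnothing$ for all other $j\in N_\tau$. This completes the
step.

The set $S$ is Borel, and so is $B=f(S)$ by Fact~B. Fix a line $m$. Since
$f$ is injective, the points of $B\cap m$ correspond bijectively to the
points $x\in S$ with $f(x)\in m$. Exactly $e(m)$ of these are foreign
points of $m$. The others are the points of $S$ with $\lambda(x)=m$.
There are $\nu(m)-e(m)$ of them at positive levels. At level $0$ there
are $2^{\aleph_0}$ if $m\in A$, and none otherwise. Adding these numbers
proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the preceding construction with $A=\varnothing$ and $\nu\equiv n$,
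using the last assertions of Lemmas~\ref{lem:marking}
and~\ref{lem:types}. Then $S_0=\varnothing$. We check by induction that
all the sets $S_j$ can be taken $G_\delta$.

At the step corresponding to $\tau$, each set in~\eqref{eq:status} is
$G_\delta$, since it is the preimage of a $G_\delta$ set under a
continuous map with a $G_\delta$ domain. Its complement in $\cL_\tau$ is
an increasing union of relatively closed sets, and hence a countable
disjoint union of differences of such sets. These differences are
$G_\delta$ in $\cL$. Taking a common refinement over the at most two
values of $i$, we partition $\cL_\tau$ into countably many $G_\delta$
sets on which $e$ is constant. We use them as the sets $Z$.

The levels form a clopen partition of $X$, so $S$ is $G_\delta$ in $X$.
As $f$ is a homeomorphism onto a closed set, $B=f(S)$ is $G_\delta$ in
$F^d$. By the count above, it meets every line in exactly $n$ points.
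\end{proof}

\appendix
\section{Fields that are not locally compact}\label{app:large}

\begin{proof}[Proof of Lemma~\ref{lem:slide} in the remaining case]
We may assume that $\varepsilon\le|t|^2$, so that sliding keeps the
points in their squares $Q_i$. The ball $\{|s|\le\varepsilon\}$ is
complete but not compact. Hence, for some $\rho>0$, it contains an
infinite set $\Sigma$ whose points are at mutual distances at least
$\rho$. Put $c=|t|\rho$.

Since $F$ is separable, $Y$ has a finite or countable partition into
nonempty clopen sets $U_1,U_2,\ldots$, each contained in one $Y_i$, on
which $g$ and $u$ oscillate by at most $c/2$. Pick $y_k\in U_k$. We
choose $s_1,s_2,\ldots\in\Sigma$ successively so that the points
\[
z_k=g(y_k)+s_k\cdot(u(y_k),1)
\]
satisfy $|\Delta(z_k,z_l,z_{l'})|\ge c$ whenever $z_k,z_l,z_{l'}$ lie in
three different squares.

Suppose that $z_l=(\xi,\eta)$ and $z_{l'}=(\xi',\eta')$, with $l,l'<k$,
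lie in the two squares that do not contain $g(y_k)$, one in each. As a
function of $s_k$, the determinant is affine, with slope
\[
\pm\bigl((\xi-\xi')-u(y_k)(\eta-\eta')\bigr).
\]
Here $|\xi-\xi'|\ge|t|$ and $|\eta-\eta'|\le|t|^2$, so the slope has
absolute value at least $|t|$. By the ultrametric inequality, at most one
value $s_k\in\Sigma$ gives $|\Delta|<c$. There are finitely many pairs
$l,l'<k$ and $\Sigma$ is infinite, so a suitable $s_k$ exists.

Let $s=s_k$ on $U_k$. This function is continuous, and $g'(y)$ is within
$c/2$ of $z_k$ for $y\in U_k$. Since $\Delta$ is $1$-Lipschitz, the
ultrametric inequality gives $|\Delta|\ge c$ on
$g'(Y_1)\times g'(Y_2)\times g'(Y_3)$.
\end{proof}

\end{document}
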